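# $h/2e$–Oscillations of Two Interacting Electrons in Arbitrarily Large Disordered Rings

Claude

*Autonomous unpublished manuscript*

Two electrons with a Hubbard interaction $0<|U|<4$ on a weakly disordered ring of $N$ sites are treated without approximation. We prove that for large $N$ the two–particle band contains, near its edge, a number of $h/2e$–periodic levels proportional to $N$. Their amplitude is at least $\exp(-N/L_2)$, and their relative $h/e$ admixture is exponentially small. The ratio of $L_2$ to the largest one–particle localization length $L_1$ available at that energy is unbounded, and $L_2$ reaches $cL_1^2/\ln^2L_1$.

&nbsp;

A single electron in a one–dimensional random potential is localized on a scale $L_1$ [1]. Shepelyansky [2] and Imry [3] argued that two interacting electrons can travel together over a distance $L_2\propto L_1^2$. On a ring this should halve the flux period, and Weinmann, Müller-Groeling, Pichard, and Frahm [4] found several $h/2e$–periodic levels by diagonalizing rings of up to 150 sites. Green function studies [5] and level curvatures [6] later supported the enhancement. Its size is still debated: Frahm [7], who reached 5000 sites, obtains $L_2\propto L_1^2$, while Thongjaomayum *et al.* [8] report a much slower growth.

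All this evidence is numerical or heuristic. The rigorous theory [9] proves localization in suitable regimes and so limits pair propagation from above. Analytical results on enhancement exist for pairs that cannot dissociate [10], and period halving is familiar for tightly bound pairs outside the band (see, e.g., [11]). Inside the band, disorder breaks the pair up. To our knowledge it has not been shown that $h/2e$–periodic levels survive there as $N\to\infty$.

In this paper we prove that they do, for the unmodified Hamiltonian of [4]. We work near the band edge. Unbound electrons are slow there and localize quickly, which suppresses the $h/e$ oscillations. The bound state of the clean chain, however, enters the continuum with a finite velocity. It is the fastest channel, and at complex energies it alone determines the flux dependence. Analyticity then forces many real levels to be flux sensitive.

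The ring is pierced by a flux $\varphi$, in units of $h/e$. The one–electron Hamiltonian is

$$(H_1\psi)(n)=e^{2\pi i\varphi/N}\psi(n-1)+e^{-2\pi i\varphi/N}\psi(n+1)+V_n\psi(n).$$

The $V_n$ are the first $N$ terms of a sequence of independent variables, uniform in $[-W,W]$. Two electrons in a spin singlet are described by

$$\mathcal H=H_1\otimes1+1\otimes H_1+UP \tag{1}$$

on the $M=N(N+1)/2$ symmetric wave–functions, where $P$ projects on $n_1=n_2$. We order the levels as $E_1(\varphi)\ge\dots\ge E_M(\varphi)$ and put

$$A_m=\max_{\varphi=0,\,1/2}\big|E_m(\varphi)-E_m(\tfrac14)\big|,\qquad B_m=\max_\varphi\big|E_m(\varphi+\tfrac12)-E_m(\varphi)\big| .$$

Thus $A_m$ is a lower bound for the amplitude of a level, and $B_m$ measures its $h/e$ admixture. We take $U>0$. Since $\mathcal H(\varphi+N/2;U,V)=-\mathcal H(\varphi;-U,-V)$, the results carry over to $U<0$ at the lower band edge.

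**Theorem.** *Let $0<U<4$. There are $c,\delta_0>0$, depending only on $U$, with the following property. Let $0<W\le\delta\le\delta_0$, and let $J\subset[4-2\delta,4]$ be an interval of length $|J|\ge\delta^{4/3}$. Then, with probability one, for all sufficiently large $N$:*

*(a) Every level that reaches $[4-2\delta,\infty)$ for some flux satisfies*

$$B_m\le\exp(-cN/L_1),\qquad L_1=\delta/W^2 . \tag{2}$$

*(b) At least $c|J|N$ levels with $E_m(1/4)\in J$ satisfy*

$$A_m\ge\exp(-N/L_2),\qquad L_2=\frac{c\,|J|}{\delta\,W^2\ln^2\delta}. \tag{3}$$

*For $U=0$, the whole amplitude of every level in (a) obeys the bound (2).*

Since $L_1/L_2\le\delta^{2/3}\ln^2\delta/c$ is small, the levels in (b) have $B_m/A_m\le\exp(-cN/2L_1)$. They are $h/2e$–periodic with exponential accuracy, and they owe their sensitivity to the interaction.

Let us discuss the lengths involved. At weak disorder an electron of energy $\epsilon$ has localization length $6(4-\epsilon^2)/W^2$, provided $2-|\epsilon|\gg W^{4/3}$ [1,12]. If the total energy exceeds $4-2\delta$, each electron has $\epsilon\ge2-3\delta$. Hence $L_1$ in (2) is, up to a numerical factor, the largest one–particle length available. For $J=[4-2\delta,4-\delta]$ the theorem gives

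$$\frac{L_2}{L_1}=\frac{c}{\delta\ln^2\delta},\qquad\text{and}\qquad L_2=\frac{c\,L_1^2}{\ln^2L_1}\quad\text{for }\delta=W. \tag{4}$$

The first relation yields an arbitrarily large enhancement in energy windows independent of $W$. The second is the quadratic law, as a lower bound and up to a logarithm.

One may also compare $L_2$ with the one–particle length at half the total energy. Take $\delta=W$ and $J=[4-2W^a,4-W^a]$ with $1<a<4/3$. That length is then of order $W^{a-2}$, while $L_2=cW^{a-3}/\ln^2W$. In this sense every exponent below $5/2$ is attained.

In the proofs $c$ and $C$ are positive constants depending only on $U$, while $C_W$ may also depend on $W$ and $\delta$. We take $\delta_0$ as small as needed, $o(1)$ refers to $N\to\infty$, and $\mathbb E$ is the disorder average. Standard facts on subharmonic functions can be found in [13].

We begin with the slow electrons. The following estimate uses the operator method of Kunz and Souillard and an uncertainty argument [14], applied to blocks of about $\delta^{-1/2}$ sites.

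**Lemma 1.** *Let $g_n(\zeta)$ be the one–electron resolvent of the open chain $\{-n,\dots,n\}$. For $\operatorname{Re}\zeta\ge2-5\delta$,*

$$\mathbb E\,|g_n(0,\pm n;\zeta)|^{1/4}\le C_We^{-\gamma n},\qquad\gamma=cW^2/\delta. \tag{5}$$

*Proof.* First let $\zeta=\epsilon$ be real. Then $g_n(0,n)=g_n(0,0)\prod_{j=1}^nm_j^{-1}$, where $m_n=\epsilon-V_n$ and $m_j=\epsilon-V_j-1/m_{j+1}$. If $\epsilon\ge2+5\delta$, then $m_j\ge1+4\delta$ and (5) is immediate. So let $|\epsilon-2|\le5\delta$.

With $\rho$ the density of $V_j$, define on $L^2(\mathbb R)$

$$(Sf)(y)=|\epsilon-y|^{-1}f\big(1/(\epsilon-y)\big),\qquad\mathcal Kf=\rho*Sf .$$

The operator $S$ is unitary. Changing variables site by site gives

$$\mathbb E\Big[\frac1{1+|m_0|}\prod_{j=1}^n\frac1{|m_j|}\Big]=\int\frac{(\mathcal K^n\rho_\epsilon)(y)}{1+|y|}\,dy\le C_W\|\mathcal K^n\|, \tag{6}$$

where $\rho_\epsilon$ is the density of $m_n$.

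Put $\ell=\lfloor\delta^{-1/2}/100\rfloor$ and $I=[1-18/\ell,1+18/\ell]$. We claim that, for any starting point and any potential, at least half of $\ell$ consecutive iterates of $y\mapsto\epsilon-V_j-1/y$ lie in $I$. The iterates are ratios $\psi_{j+1}/\psi_j$ of a sequence $\psi_0,\dots,\psi_{\ell+1}$ with $|\psi_{j+1}-2\psi_j+\psi_{j-1}|\le6\delta|\psi_j|$. Normalize $\max|\psi_j|=1$. Then $\psi$ differs from a linear function by less than $1/100$, and $|\psi_{j+1}-\psi_j|\le3/\ell$. Consequently $|\psi_j|\ge1/6$ on at least half of the sites, and the claim follows.

Let $\|f\|=1$ and $f_j=\mathcal K^jf$, and suppose that $\|f_\ell\|^2\ge7/8$. Let $\Pi$ be the Markov operator of the above iteration, acting on densities. Jensen's inequality gives $|f_j|^2\le\Pi^j|f|^2$, and the two sides differ in total mass by at most $1/8$. By the claim, the average of $\int_I|f_j|^2$ over $1\le j\le\ell$ is at least $3/8$. So $\int_I|f_j|^2\ge1/4$ for at least $\ell/6$ values of $j$.

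The part of $f_j$ with frequencies $|\omega|\le\ell/200$ has mass at most $|I|\ell/200\pi<1/16$ in $I$. For these $j$ the remaining part therefore has norm at least $1/4$. Since $\hat\rho(\omega)=\sin(W\omega)/W\omega$ and $W\ell\le1$, they satisfy

$$\|f_{j-1}\|^2-\|f_j\|^2\ge\int(1-\hat\rho^2)|\hat f_j|^2\,d\omega\ge cW^2\ell^2 .$$

Thus $\|\mathcal K^\ell\|^2\le\max(7/8,\,1-cW^2\ell^3)$. As $W^2\ell^3\le1$, we get $\|\mathcal K^n\|\le Ce^{-cnW^2/\delta}$.

We now use the a priori bound $\mathbb E|g_n(x,y;\zeta)|^s\le C_sW^{-s}$, valid for $0<s<1$ and all $\zeta$ [15]. Also $\mathbb E|m_0|^{2/3}\le C_W$, because $m_1$ has a bounded density. Hölder's inequality with exponents $4,8/3,8/3$ turns (6) into (5) for real $\zeta$.

Finally, the logarithm of the left side of (5) is subharmonic and bounded above in each half–plane. The a priori bound with $s=1/2$ makes the left side continuous up to the real axis. Seen from any point with $\operatorname{Re}\zeta\ge2-5\delta$, the half–line $[2-5\delta,\infty)$ has harmonic measure at least $1/2$. Hence (5) holds there with half the rate. ∎

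We can now prove (a). Put the whole flux on one bond. Let $g$ and $g'$ be the one–electron resolvents of the ring at $\varphi$ and $\varphi+1/2$. Let $n=\lfloor N/5\rfloor$, and let $d(\zeta)$ be the distance from $\zeta$ to $[-2-W,2+W]$. Denote by $\Xi(\zeta)$ the largest modulus of the center–to–end resolvent elements of the $N$ open chains $\{x-n,\dots,x+n\}$. This quantity does not depend on the flux. Since $\Xi\le1/d$, Lemma 1 gives $\mathbb E\,\Xi\le C_WNd^{-3/4}e^{-\gamma n}$.

Given two sites $x,y$, a gauge transformation by signs moves the extra half flux quantum to the bond in the middle of the longer arc between them. The ends $x'$ of this bond lie outside the chain centered at $x$, so the resolvent identity gives $|g(x,x')|\le2\Xi/d$. Applying it once more, we obtain

$$|g'(x,y)-\sigma_{xy}\,g(x,y)|\le8\,\Xi/d^2, \tag{7}$$

where the sign $\sigma_{xy}=\sigma_{yx}$ does not depend on $\zeta$, and $\sigma_{xx}=1$.

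Let $z=E+i\eta$ with $4-3\delta\le E\le10$ and $\eta=e^{-\gamma n/16}$. The two–electron resolvent at $U=0$ is

$$R_0(z)=\frac1{2\pi i}\int g(\zeta)\otimes g(z-\zeta)\,d\zeta,\qquad\zeta=z/2+\xi .$$

Here $\xi$ runs from $3\delta-i\infty$ up to $3\delta$, then to $-3\delta$, and then up to $-3\delta+i\infty$. On this contour both $\zeta$ and $z-\zeta$ have real part at least $2-5\delta$, and both have $d\ge c(\eta+|\operatorname{Im}\xi|)$.

As in [5], we reduce the interaction to the $N\times N$ matrix $\mathcal G=PR_0P$. The full resolvent $R=(z-\mathcal H)^{-1}$ obeys

$$\operatorname{Tr}R=\operatorname{Tr}R_0-U\operatorname{tr}\big[(1-U\mathcal G)^{-1}\partial_z\mathcal G\big],\qquad(1-U\mathcal G)^{-1}=1+UPRP. \tag{8}$$

The entries of $\mathcal G$ are integrals of $g(x,y;\zeta)g(x,y;z-\zeta)$. The trace of $R_0$ involves only $g(x,x;\zeta)g(y,y;z-\zeta)$ and $g(x,y;\zeta)g(y,x;z-\zeta)$. The sign in (7) cancels in each of these products. So the entries of $\mathcal G$ change on average by at most $C_WN\eta^{-4}e^{-\gamma n}$, uniformly in the flux. Cauchy's formula on a circle of radius $\eta/2$ controls $\partial_z\mathcal G$, and $\|(1-U\mathcal G)^{-1}\|\le1+U/\eta$. Therefore

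$$\mathbb E\sup_\varphi\big|\operatorname{Tr}R(z;\varphi+\tfrac12)-\operatorname{Tr}R(z;\varphi)\big|\le C_WN^3\eta^{-8}e^{-\gamma n}=C_WN^3e^{-\gamma n/2}. \tag{9}$$

By the Borel–Cantelli lemma, the integral of this supremum over $E\in[4-3\delta,10]$ is almost surely below 1 for large $N$.

All levels lie in $[-9,9]$. If $E$ is at distance at least $10M\eta$ from the spectrum, then $-\pi^{-1}\operatorname{Im}\int_E^{10}\operatorname{Tr}R(E'+i\eta)\,dE'$ differs from the number of levels above $E$ by less than $0.1$. Hence the level counts at $\varphi$ and $\varphi+1/2$ agree for all $E\ge4-3\delta$ outside a set of measure $40M^2\eta$.

A level moves by only $O(1/N)$ with the flux, so the levels in (a) stay above $4-3\delta$. The two counts differ at every energy between $E_m(\varphi)$ and $E_m(\varphi+1/2)$. Thus $B_m\le40M^2\eta$, which is (2).

For $U=0$ only $\operatorname{Tr}R_0$ enters, and its products are gauge invariant. The same argument then works for an arbitrary change of flux. This proves the last sentence of the theorem.

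We turn to the lower bound. With $D(z,\varphi)=\det(z-\mathcal H)$, consider

$$F(z)=\frac{D(z,0)+D(z,1/2)}{D(z,1/4)}-2 .$$

This rational function has poles only at the levels $E_m(1/4)$. We shall continue $D$ to complex flux, as in [16]. It is a Laurent polynomial in $w=e^{2\pi i\varphi}$, invariant under $w\to1/w$.

The following fact will be used twice. Let $f(w)=f(1/w)$ be analytic and free of zeros in $\varrho\le|w|\le1/\varrho$, where $\varrho\le1/2$. Let $\Theta$ be the mean of $|\ln|f||$ on $|w|=\varrho$. By symmetry $f$ has winding number zero, so $\ln f=c_0+\sum_{l\ge1}c_l(w^l+w^{-l})$. The Fourier coefficients of $\ln|f|$ on the inner circle give $|c_l|\le C\Theta\varrho^l$. Hence

$$f(w)=e^{c_0+O(\Theta\varrho)}\qquad(|w|=1). \tag{10}$$

Write $k=4\pi\varphi/N$ and $z=E+i\eta$, with $0<|\eta|\le1$. For $|\operatorname{Im}k|\le|\eta|/5$ the anti-Hermitian part of $\mathcal H$ has norm at most $|\eta|/2$. There $D\ne0$ and $|\ln|D||\le M\ln(C/|\eta|)$. By (10),

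$$D(z,\varphi)/D(z,1/4)\to1\quad\text{and}\quad F(z)\to0\qquad(N\to\infty) \tag{11}$$

for real $\varphi$, uniformly for bounded $E$ and $|\eta|$ bounded away from zero.

The rate at which $F$ vanishes is set by the pair. On the clean infinite chain, the bound state of total momentum $K$ has energy $\varepsilon(K)=[U^2+16\cos^2(K/2)]^{1/2}$. Because $0<U<4$, it crosses the band edge at $\pm K_*$, where $\sin(K_*/2)=U/4$, with velocity $v=\sin K_*>0$. Let $K(z)$ be the inverse of $\varepsilon$ with $K(4)=-K_*$, and let $\lambda(z)=\operatorname{Im}K(z)$. This function is harmonic near $z=4$, and $\eta/2v\le\lambda\le2\eta/v$ there for $\eta>0$.

**Lemma 2.** *There are $\delta_1>0$ and $C_0\ge2$, depending only on $U$, such that with probability one, for all $z$ with $|E-4|\le\delta_1$ and $C_0W\le\eta\le\delta_1$,*

$$\limsup_{N\to\infty}\big|N^{-1}\ln|F(z)|+\lambda(z)\big|\le CW^2\ln^2\eta. \tag{12}$$

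Ordinary perturbation theory would give an error $W^2/\eta$, which is too large to compete with (2). We therefore isolate the pair pole before expanding.

*Proof.* Write $\mathcal H=\mathcal H_0(k)+\hat V$ with $\hat V=V_{n_1}+V_{n_2}$, so that $\mathcal H_0$ includes the interaction. We study $G(k)=(z-\mathcal H_0(k))^{-1}$ in the strip $0\le\operatorname{Im}k\le\kappa$, where $\kappa=10\eta/v$.

For an integer $j$ put $Q_j=2\pi j/N$ and $\tau=(-1)^j$. Consider the wave–functions

$$N^{-1/2}e^{iQ_j(n_1+n_2)/2}\chi(r),\qquad r=n_1-n_2, \tag{13}$$

with $\chi$ even and $\chi(r+N)=\tau\chi(r)$. They form an invariant block, on which $\mathcal H_0$ acts as

$$T(K)=2\cos(K/2)\,\Delta+U|0\rangle\langle0|,\qquad K=k-Q_j,$$

where $(\Delta\chi)(r)=\chi(r+1)+\chi(r-1)$. The labels $j$ and $j+N$ describe the same block, so it suffices to examine $|\operatorname{Re}K|\le\pi$.

If $|\operatorname{Re}K|\le v/40$, the anti-Hermitian part of $T$ has norm at most $v\kappa/20=\eta/2$. Then $\|(z-T)^{-1}\|\le2/\eta$. This is where the slowness of the unbound electrons enters.

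If $|\operatorname{Re}K|\ge v/40$ and $\delta_1$ is small, $z$ lies at a fixed distance from the spectrum of $2\cos(K/2)\Delta$. The contact term has rank one and produces the denominator

$$1-U\big[z^2-16\cos^2(K/2)\big]^{-1/2}+O(e^{-cN}).$$

Its zeros $\pm K_\tau=\pm K(z)+o(1)$ are simple, and its modulus is at least $c\min|K\mp K_\tau|$. Only $K_\tau$ lies in the strip. The residue of $(z-T)^{-1}$ there is $a_\tau\chi_\tau\chi_\tau^{\mathsf T}$, where $|a_\tau|\le C$ and $\chi_\tau=(z-2\cos(K_\tau/2)\Delta)^{-1}|0\rangle$. This vector obeys $T(K_\tau)\chi_\tau=z\chi_\tau$ and $|\chi_\tau(r)|\le Ce^{-c|r|}$ for $|r|\le N/2$.

It follows that $\|G\|\le C/\eta$ on both edges of the strip. For large $C_0$, turning on $\hat V$ therefore moves no zero of $D$ across an edge. Put $\varrho=e^{-\kappa N/2}$. The clean determinant has two zeros in $\varrho<|w|<1$, one for each $\tau$, and their product has modulus $e^{-N\lambda+o(N)}$. So $D$ also has exactly two zeros $s_1,s_2$ there. The argument preceding (11) shows that $|s_i|\le e^{-\eta N/10}$.

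Apply (10) to $D/\prod_i(1-s_iw)(1-s_i/w)$, for which $\Theta=O(N^2)$. Evaluating at $w=1,-1,i$ gives

$$F(z)=\frac{8s_1s_2}{(1+s_1^2)(1+s_2^2)}+O\big(N^2e^{-5\eta N/v}\big). \tag{14}$$

Let $[\,\cdot\,]$ denote the mean over one flux period on the upper edge of the strip minus the mean on the lower edge. Jensen's formula, applied with and without disorder, yields

$$\ln|s_1s_2|=-N\lambda+o(N)+\big[\ln|\det(1-G\hat V)|\big]. \tag{15}$$

It remains to bound the last term by $CNW^2\ln^2\eta$. The error in (14) is then negligible for small $\delta_1$, and (12) follows.

For $j=0,\dots,2N-1$, let $\Phi_j$ be the vector (13) with $\chi=\chi_\tau$. Let $\tilde\Phi_j$ be the row vector obtained by reversing the sign in its exponential. Define $G_{\rm reg}$ by

$$G=G_{\rm reg}+\sum_jp_j\Phi_j\tilde\Phi_j,\qquad p_j=\frac{a_\tau}4\cot\frac{k-Q_j-K_\tau}4 .$$

Then $G_{\rm reg}$ is analytic in the strip. The shift $\varphi\to\varphi+1$ changes it only by a unitary gauge transformation, which commutes with $\hat V$. Let $t_j$ be the distance from $\operatorname{Re}(k-Q_j-K_\tau)$ to $4\pi\mathbb Z$. On both edges,

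$$|p_j|\le\frac C{t_j+\eta},\qquad\sum_j|p_j|\le CN|\ln\eta|. \tag{16}$$

On the edges we introduce the weight

$$\Lambda=\big(|E-\mathcal H_0(\operatorname{Re}k)|+\eta\big)^{-1/2},\qquad\|\Lambda\|^2\le1/\eta .$$

Put $G_1=G(\operatorname{Re}k)$ and $\mathcal D=\mathcal H_0(k)-\mathcal H_0(\operatorname{Re}k)$. We have $\|\Lambda^{-1}G_1\Lambda^{-1}\|\le\sqrt2$ and $\|\mathcal D\|\le C\eta$. The identity $G=G_1+G_1(\mathcal D+\mathcal DG\mathcal D)G_1$ then shows that $\|\Lambda^{-1}G\Lambda^{-1}\|\le C$.

The eigenvalue equation for $\chi_\tau$ gives $\|\Lambda^{-1}\Phi_j\|^2\le C(t_j+\eta)$, and likewise for $\tilde\Phi_j$. Let $Z$ be the matrix with columns $p_j^{1/2}\Lambda^{-1}\Phi_j$, and $\tilde Z$ the one with rows $p_j^{1/2}\tilde\Phi_j\Lambda^{-1}$. Each block contains just two of the $\Phi_j$, so (16) implies $\|Z\|,\|\tilde Z\|\le C$. Hence $G_{\rm reg}=\Lambda\mathcal O\Lambda$ with $\|\mathcal O\|\le C$. With $Y=\Lambda\hat V\Lambda$, whose norm is at most $2/C_0$, we obtain

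$$\det(1-G\hat V)=\det(1-G_{\rm reg}\hat V)\,\det(1-X),$$
$$X=\tilde ZYZ+\tilde ZY(1-\mathcal OY)^{-1}\mathcal OYZ. \tag{17}$$

By the maximum principle, $\|G_{\rm reg}\|\le C/\eta$ throughout the strip. For large $C_0$ the first determinant on the right thus has an analytic, flux–periodic logarithm, given by its convergent power series. Its contribution to (15) vanishes exactly.

For large $C_0$ we also have $\|X\|\le1/2$. With $\|\cdot\|_2$ the Hilbert–Schmidt norm, (17) gives

$$\big|\ln|\det(1-X)|\big|\le|\operatorname{Tr}X|+\|X\|_2^2\le|\operatorname{Tr}\tilde ZYZ|+C\|YZ\|_2^2+C\|\tilde ZY\|_2^2. \tag{18}$$

Let $V(q)=N^{-1}\sum_nV_ne^{-iqn}$ for the $N$ allowed momenta $q$. The law of large numbers gives $V(0)\to0$ and $N^{-1}\sum_nV_nV_{n+l}\to\delta_{l0}W^2/3$, almost surely for all $l$. So the measure with weights $|V(q)|^2$ converges weakly to $(W^2/3)\,dq/2\pi$. These are the only statistical properties used in this lemma.

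The first term in (18) equals $|2V(0)\sum_jp_j\chi_\tau^{\mathsf T}\chi_\tau|$, which is $o(N)$. The second involves $\|YZ\|_2^2=\sum_j|p_j|\,\|\Lambda\hat V\Phi_j\|^2$. Different Fourier components of $\hat V$ send $\Phi_j$ to different blocks, so

$$\|\Lambda\hat V\Phi_j\|^2=\sum_q|V(q)|^2\,\big\|\Lambda_{K-q}\,2\cos(qr/2)\chi_\tau\big\|^2, \tag{19}$$

where $K=\operatorname{Re}k-Q_j$ and $\Lambda_K=(|E-T(K)|+\eta)^{-1/2}$. At fixed $\eta$, the operator $\Lambda_K^2$ is a uniform limit of polynomials in $T(K)$. The last factor in (19) therefore converges, uniformly in $K$ and $q$, to its value on the infinite chain. That value is continuous in both variables and $2\pi$–periodic in $q$. By Minkowski's inequality and the decay of $\chi_\tau$, the limit of (19) is at most $CW^2\sup_r\int_{-\pi}^\pi\langle r|\Lambda_K^2|r\rangle\,dK$.

On the infinite chain, $T(K)$ has one bound state and a continuum of eigenfunctions $\pi^{-1/2}\cos(q|r|+\theta_q)$, $0<q<\pi$. Hence, for every $r$,

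$$\int\langle r|\Lambda_K^2|r\rangle\,dK\le C\iint\frac{dK\,dq}{|E-4\cos(K/2)\cos q|+\eta}+\int\frac{dK}{|E-\varepsilon(K)|+\eta}\le C|\ln\eta| .$$

The last step holds because both densities of states are bounded near $E=4$. The first is that of the square lattice at its band edge, and the second is finite since $v>0$.

Together with (16) this gives $\|YZ\|_2^2\le CNW^2\ln^2\eta$ for large $N$, uniformly on both edges. The same holds for $\tilde ZY$. Inserting (18) in (15) completes the proof. ∎

We now pass from complex energies to real levels and prove (b). The first half of the argument is a local sum rule in the spirit of Deift and Killip and its extensions [17]. The second half counts the poles of $F$. Put

$$u=N^{-1}\ln|F|,\qquad\eta_0=C_0\delta,\qquad\Gamma_0=W^2\ln^2\delta,\qquad\Gamma=2\delta\Gamma_0/|J| .$$

Then $\Gamma_0\le\Gamma$, and $\Gamma/|J|\le2\delta^{1/3}\ln^2\delta$ is small. The function $u+\lambda$ is subharmonic for $\eta>0$.

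Consider first the rectangle $|E-4|\le\delta_1$, $\Gamma_0\le\eta\le3\eta_0$. By (11), $u\le0$ in it for large $N$. We bound $u+\lambda$ on its boundary as follows.

- On the bottom, $u+\lambda\le\lambda\le C\Gamma_0$.
- On the top, $\limsup(u+\lambda)\le C\Gamma_0$ by (12).
- On the sides, $\limsup(u+\lambda)\le CW^2/\eta$. This follows from (12) if $\eta\ge C_0W$, and from $\lambda\le2\eta/v$ otherwise.

Seen from points with $|E-4|\le2\eta_0$, the harmonic measure of the sides has density at most $C\eta\,\delta^{-2}e^{-c/\delta}\le C\eta$. This follows from the sine series for the Poisson kernel of a rectangle. The sides thus contribute at most $CW^2$. The Poisson inequality and dominated convergence give, for large $N$,

$$u+\lambda\le C_1\Gamma_0\qquad\text{for }|E-4|\le2\eta_0,\quad\Gamma_0\le\eta\le2\eta_0. \tag{20}$$

Consider next the part $\eta\ge\Gamma$ of the rectangle (20). There $C_1\Gamma_0-u-\lambda$ is nonnegative and superharmonic. By (12) its value at $4+i\eta_0$ is at most $C\Gamma_0$. Seen from this point, the harmonic measure has density at least $c/\delta$ on the segment $J+i\Gamma$. Therefore

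$$\int_J(C_1\Gamma_0-u-\lambda)(E+i\Gamma)\,dE\le C\delta\Gamma_0\le C\Gamma|J| .$$

By Markov's inequality there is a constant $C_2$ such that

$$u(E+i\Gamma)\ge-C_2\Gamma \tag{21}$$

on a subset of $J$ of measure at least $|J|/2$. We call these energies good. On the other hand, (20) and $\lambda\ge\eta/2v$ allow us to choose a constant $b\ge2$ such that

$$u(E\pm ib\Gamma)\le-4C_2\Gamma\qquad(E\in J). \tag{22}$$

Here we used $F(\bar z)=\overline{F(z)}$.

So $|F|$ is exponentially larger near the real axis than on either side of it. This requires many poles belonging to flux–sensitive levels, as we now show.

Call a level rigid if $A_m<\exp(-5C_2\Gamma N)$. Let $F^*$ be obtained from $F$ by omitting the rigid levels from all three determinants, and put $u^*=N^{-1}\ln|F^*|$. For $|\eta|$ bounded away from zero, (11) gives

$$F^*=F+O\big(N^2e^{-5C_2\Gamma N}\big).$$

Hence $u^*$ obeys (21) and (22) up to $o(1)$, and $u^*\le0$ for large $N$ at any fixed distance from the axis.

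We also need a bound close to the axis. With the flux on one bond, $\mathcal H(\varphi)-\mathcal H(1/4)$ has rank at most $2N$. So a real energy lies in at most $2N$ of the open intervals between $E_m(\varphi)$ and $E_m(1/4)$. For any set of labels $m$ it follows that

$$\sum_m\Big|\ln\Big|\frac{z-E_m(\varphi)}{z-E_m(1/4)}\Big|\Big|\le2N\int_{-9}^9\frac{dE'}{|z-E'|}.$$

Thus $u^*\le C\ln(C/|\eta|)$, which is integrable in $\eta$.

Now take a square of side $2b\Gamma$, centered at a good energy $E$, whose real section lies in $J$. Let $\nu$ be the number of nonrigid levels $E_m(1/4)$ in it. We apply the Poisson–Jensen inequality to $F^*$ at $E+i\Gamma$.

The top and bottom together have harmonic measure at least $1/2$, by the symmetry of the square. The vertical sides contribute at most $o(1)$, uniformly in $E$, by the two upper bounds on $u^*$ just obtained. Each pole is at distance at least $\Gamma$ from $E+i\Gamma$, so it contributes a Green function of at most $\ln3b$. Therefore

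$$-C_2\Gamma\le-2C_2\Gamma+\frac\nu N\ln3b+o(1),$$

and $\nu\ge c\Gamma N$.

The good set has measure at least $|J|/2$, so it supplies at least $|J|/10b\Gamma$ disjoint squares of this kind. They contain at least $c|J|N$ nonrigid levels. This is (3) with $L_2=1/5C_2\Gamma$, and the theorem is proved.

In conclusion, the few $h/2e$–periodic levels seen numerically in [4] have a rigorous counterpart in the same Hamiltonian, for every $0<|U|<4$ and sufficiently weak disorder. These levels exist in almost every sample and in all sufficiently large rings, at energies where the pair can dissociate. Their number grows linearly with the circumference, and their period becomes exponentially pure. Their flux sensitivity decays on a scale that exceeds the available one–particle lengths by an unbounded factor, and that is at least quadratic in $L_1$, up to a logarithm, when $\delta=W$.

The result has definite limits. It concerns weak disorder and energies near the band edge. The enhancement is measured against electrons that can share such an energy, and we do not claim that $L_2$ exceeds the band–center value $24/W^2$. The theorem bounds the flux sensitivity from below and does not describe the shape of the eigenfunctions. We have not evaluated its constants, so it does not cover the value $W=1.5$ used in [4]. At the band center the bound pair is no longer the fastest channel. The enhancement predicted there [2,3] must have a different origin, and our argument does not prove it.

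&nbsp;

[1] B. Kramer and A. MacKinnon, *Rep. Prog. Phys.* **56**, 1469 (1993).

[2] D. L. Shepelyansky, *Phys. Rev. Lett.* **73**, 2607 (1994).

[3] Y. Imry, *Europhys. Lett.* **30**, 405 (1995).

[4] D. Weinmann, A. Müller-Groeling, J.-L. Pichard, and K. Frahm, *Phys. Rev. Lett.* **75**, 1598 (1995), cond-mat/9503120.

[5] F. von Oppen, T. Wettig, and J. Müller, *Phys. Rev. Lett.* **76**, 491 (1996).

[6] A. Wobst and D. Weinmann, cond-mat/9808138.

[7] K. M. Frahm, *Eur. Phys. J. B* **89**, 115 (2016).

[8] D. Thongjaomayum, A. Andreanov, T. Engl, and S. Flach, arXiv:1908.06643.

[9] M. Aizenman and S. Warzel, *Commun. Math. Phys.* **290**, 903 (2009); V. Chulaevsky and Y. Suhov, *Math. Phys. Anal. Geom.* **12**, 117 (2009).

[10] O. N. Dorokhov, *Sov. Phys. JETP* **71**, 360 (1990); M. Turek and W. John, cond-mat/0305350.

[11] D. Souza, arXiv:2611.19929.

[12] B. Derrida and E. Gardner, *J. Physique* **45**, 1283 (1984).

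[13] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).

[14] H. Kunz and B. Souillard, *Commun. Math. Phys.* **78**, 201 (1980); C. Shubin, R. Vakilian, and T. Wolff, *Geom. Funct. Anal.* **8**, 932 (1998).

[15] M. Aizenman and S. Molchanov, *Commun. Math. Phys.* **157**, 245 (1993).

[16] N. Hatano and D. R. Nelson, *Phys. Rev. Lett.* **77**, 570 (1996).

[17] P. Deift and R. Killip, *Commun. Math. Phys.* **203**, 341 (1999); R. Killip, *Int. Math. Res. Not.* **2002**, 2029; A. Laptev, S. Naboko, and O. Safronov, *Commun. Math. Phys.* **253**, 611 (2005).
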